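\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.} \quad}
\newcommand{\proofc}{\noindent{\sc Proof} \ }
\newcommand{\qed}{\hfill$\Box$ \vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\io}{\int_\Omega}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ov}{\overline}
\newcommand{\ouz}{\overline{u}_0}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\ueps}{u_\eps}
\newcommand{\veps}{v_\eps}
\newcommand{\aeps}{a_\eps}
\newcommand{\feps}{f_\eps}
\newcommand{\geps}{g_\eps}
\newcommand{\yeps}{y_\eps}

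\begin{document}
\title{A short proof of relaxation in a Keller-Segel-consumption system\\ with continuous motility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note deals with the no-flux problem for
\[
 \left\{\begin{array}{l} u_t=\Del\big(u\phi(v)\big),\\[1mm] v_t=\Del v-uv,\end{array}\right.
 \qquad\qquad(\star)
\]
in a smooth bounded domain $\Om\subset\R^n$, with $\phi$ continuous and positive on $[0,\infty)$.
Li and Winkler proved that nonnegative data in $(C^0(\bom))^\star\times L^\infty(\Om)$ give rise to global very weak
solutions, and that these become spatially homogeneous as $t\to\infty$ if $n\le3$ and $\phi\in C^1([0,\infty))$.

We give short proofs of both results. The approximate solutions come from scalar linear equations, and the argument rests on
one estimate for $u_t=\Del(au)$, which uses only upper and lower bounds for $a$. No functional coupling $u$ and $v$ is needed.
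The proof yields stabilization, with exponential decay of $v$ in $L^\infty(\Om)$, for all $n\ge1$ and all continuous positive $\phi$.
\end{abstract}

\section{Introduction}
When cells adjust their motility to the signal concentration at their current position, their density $u$ obeys an equation
of the form $u_t=\Del(u\phi(v))$, where $v$ denotes that concentration (\cite{KS}, \cite{fu}).
If the cells produce the signal, this mechanism can lead to aggregation and even to infinite-time blow-up (\cite{fujie_jiang}).
If they consume it, one arrives at
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Del\big(u\phi(v)\big), & x\in\Om,\ t>0,\\[1mm]
 v_t=\Del v-uv, & x\in\Om,\ t>0,\\[1mm]
 \na\big(u\phi(v)\big)\cdot\nu=\na v\cdot\nu=0,\qquad & x\in\pO,\ t>0,\\[1mm]
 u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\qquad & x\in\Om,
 \end{array}\right.
\end{equation}
and for strictly positive $\phi$ spatial structures are expected to disappear (see \cite{survey} for a survey of consumption models).

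After a small-data result in \cite{li_zhao}, Li and Winkler \cite{LW} confirmed this expectation for data of any size.
They constructed global very weak solutions for continuous $\phi$ and measure-valued $u_0$, and they proved stabilization in
$(W^{1,2}(\Om))^\star\times L^\infty(\Om)$ when $n\le3$ and $\phi\in C^1([0,\infty))$. Higher regularity under stronger
hypotheses is the subject of \cite{LW2}.
The simplest later treatment of the large time behavior that we know is due to Lauren\c{c}ot \cite{L}, who takes existence as given.
For $\phi\in C^1([0,\infty))$ he finds a Lyapunov functional and deduces that all weak solutions in a natural class converge in
$(W^{1,2}(\Om))^\star\times W^{1,2}(\Om)$, in any dimension. An estimate for $\Del v$ and a Sobolev embedding then give
decay of $v$ in $L^\infty(\Om)$ when $n\le 3$.

\medskip\noindent
{\bf Main results.} \quad
Our purpose is to prove both theorems of \cite{LW} by more elementary means. Throughout, we assume that
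\begin{equation}\label{phi}
 \phi\in C^0([0,\infty)) \qquad\mbox{and}\qquad \phi>0 \mbox{ on } [0,\infty),
\end{equation}
and that
\begin{equation}\label{init}
 0\le u_0\in(C^0(\bom))^\star \qquad\mbox{and}\qquad 0\le v_0\in L^\infty(\Om).
\end{equation}
The symbol $C^0_{w-\star}$ refers to continuity in the weak-$\star$ topology. The first result is \cite[Theorem 1.1]{LW}.

\begin{theo}\label{T1}
 Let $\Om\subset\R^n$, $n\ge1$, be a smooth bounded domain. Under the hypotheses \eqref{phi} and \eqref{init}, the problem
 \eqref{0} has a global very weak solution, as specified in Definition \ref{dw}, with
 \begin{equation}\label{reg}
 \left\{\begin{array}{l}
 u\in C^0_{w-\star}([0,\infty);(C^0(\bom))^\star)\cap L^\infty((0,\infty);L^1(\Om))\cap L^2_{loc}(\bom\times(0,\infty)),\\[1mm]
 v\in C^0_{w-\star}([0,\infty);L^\infty(\Om))\cap L^\infty(\Om\times(0,\infty))\cap L^2_{loc}((0,\infty);W^{2,2}(\Om))\\[1mm]
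 \hspace*{10mm}\cap\, L^4_{loc}((0,\infty);W^{1,4}(\Om))\cap L^\infty_{loc}((0,\infty);W^{1,2}(\Om)).
 \end{array}\right.
 \end{equation}
\end{theo}

To state the second result, let $A$ be the Neumann realization of $-\Del$ in
$L^2_\perp(\Om):=\{\psi\in L^2(\Om)\,|\,\io\psi=0\}$. A bar denotes the spatial mean, so that
$\ouz=u_0(\mathbf{1}_\Om)/|\Om|$. We also set
\[
 \omega(r):=\max_{0\le\xi\le r}|\phi(\xi)-\phi(0)|,\qquad r\ge0.
\]

\begin{theo}\label{T2}
 In the situation of Theorem \ref{T1}, suppose that $u_0\ne0$. Then the solution can be chosen so that, for some null set
 $N\subset(0,\infty)$ and some $C>0$ and $\kappa>0$, we have $u(\cdot,t)-\ouz\in L^2_\perp(\Om)$ for all $t\in(0,\infty)\setminus N$ and
 \begin{align}
 \big\|A^{-\frac12}\big(u(\cdot,t)-\ouz\big)\big\|_{L^2(\Om)}&\le Ce^{-\kappa t}+C\omega\big(Ce^{-\kappa t}\big)
 &&\mbox{for all } t\in(1,\infty)\setminus N,\label{du}\\
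 \|v(\cdot,t)\|_{L^\infty(\Om)}&\le Ce^{-\kappa t} &&\mbox{for all } t>0.\label{dv}
 \end{align}
 In particular, both left-hand sides tend to $0$ as $(0,\infty)\setminus N\ni t\to\infty$.
\end{theo}

\noindent{\bf Remark.} \quad
i) \ Theorem 1.2 of \cite{LW} is the convergence statement above for $n\le3$ and $\phi\in C^1([0,\infty))$.
For such $\phi$, the rate in \eqref{du} is exponential as well. As in \cite{LW}, and unlike in \cite{L}, the assertion concerns
the solution that is constructed.

\smallskip\noindent
ii) \ The condition $u_0\neq0$ is not displayed in \cite[Theorem 1.2]{LW}, but it is used in the proof of
\cite[Lemma 4.4]{LW} and cannot be dropped. If $u_0=0$, then spatially constant test functions show that every very weak solution
satisfies $u\equiv0$ and $\io v(\cdot,t)\equiv\io v_0$. In that case the convergence of $u$ is trivial, and $v$ tends to $0$ if and only if $v_0=0$.

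\medskip\noindent
{\bf Main ideas.} \quad
The proof departs from those in \cite{LW} and \cite{L} at three points.

First, we freeze and smooth the motility on time intervals of length $\eps$. The approximate problems are then linear and scalar,
so their global solvability is immediate (Lemma \ref{Lapp}). We thus need neither the theory of quasilinear systems nor a Moser iteration,
and the term $uv$ requires no regularization. Lagging coefficients is a classical device; for time discretizations of related
cross-diffusion systems, see \cite{DLMT}.

Second, we estimate $u$ on its own. The starting point is the duality inequality for $\io|A^{-\frac12}(u-\ouz)|^2$
(Lemma \ref{Ldual}). It belongs to the method of \cite{PS}, and versions of it appear in \cite{TW17}, \cite[Lemma 3.3]{LW} and
\cite[Lemma 2.3]{L}. As in \cite[Lemma 3.4]{LW}, and in the spirit of Nash \cite{nash}, mass conservation turns it into a
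smoothing estimate. Here this takes one heat kernel bound and multiplication by a power of $t$ (Lemma \ref{Lsm}), in place of a superlinear
differential inequality for a functional of both components. The derivation of Nash-type inequalities from kernel bounds is known from
\cite{CKS}, and the time-dependent choice of the parameter is modeled on Schonbek's Fourier splitting \cite{schonbek}.

Third, we prove that $v$ decays before knowing anything about the convergence of $u$. A bound for time averages of $\io u^2$ already
forces $\io v^2$ to decay exponentially. Since $v$ is a subsolution of the heat equation, the decay is uniform (Lemma \ref{Lv}).
Hence $\phi(v)\to\phi(0)$ uniformly, and the duality inequality gives the convergence of $u$ (Lemma \ref{Lu}).
This order of reasoning makes the coupled functionals of \cite{LW} and \cite{L} unnecessary, and neither $\phi'$ nor an embedding into
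$L^\infty(\Om)$ appears.

\section{Preliminaries}
We work with the solution concept of \cite{LW}. A measure is identified with its density whenever it has one.

\begin{defi}\label{dw}
 A {\em global very weak solution} of \eqref{0} consists of nonnegative functions
 \[
 u\in C^0_{w-\star}([0,\infty);(C^0(\bom))^\star)\cap L^1_{loc}(\bom\times(0,\infty))
 \qquad\mbox{and}\qquad v\in C^0_{w-\star}([0,\infty);L^\infty(\Om))
 \]
 which satisfy $u(\cdot,0)=u_0$, $v(\cdot,0)=v_0$ and
 \begin{equation}\label{w}
 -\int_0^\infty\!\!\io u\vp_t=\int_0^\infty\!\!\io u\phi(v)\Del\vp,\qquad
 -\int_0^\infty\!\!\io v\vp_t=\int_0^\infty\!\!\io \big(v\Del\vp-uv\vp\big)
 \end{equation}
 for all $\vp\in C_0^\infty(\bom\times(0,\infty))$ with $\partial_\nu\vp=0$ on $\pO\times(0,\infty)$.
\end{defi}

From now on $\Om$, $\phi$, $u_0$ and $v_0$ are fixed as in Theorem \ref{T1}. Constants may depend on them, but never on the
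parameter $\eps\in(0,1)$ used below. We write $\|\cdot\|_p$ for the norm in $L^p(\Om)$, and
\[
 m:=\ouz|\Om|,\qquad M:=\|v_0\|_\infty,\qquad \alpha:=\min_{[0,M]}\phi>0,\qquad \beta:=\max_{[0,M]}\phi.
\]
Let $(e_i)_{i\in\N}\subset C^\infty(\bom)$ be an orthonormal basis of $L^2_\perp(\Om)$ with $Ae_i=\lambda_ie_i$ and
$0<\lambda_1\le\lambda_2\le\dots$. Besides the comparison principle, we use three classical facts.

\begin{itemize}
\item[(F1)] The Neumann heat semigroup $(e^{t\Del})_{t\ge0}$ has a smooth, symmetric and nonnegative kernel, and it preserves constants.
 For $t>0$ it maps finite measures to functions in $C^\infty(\bom)$ with vanishing normal derivative. It is a strongly continuous contraction
 semigroup on $C^0(\bom)$ and on $L^2(\Om)$, and there is $K>0$ such that (\cite[Theorem 3.2.9]{davies})
 \begin{equation}\label{heat}
 \|e^{t\Del}\psi\|_\infty\le K\big(1+t^{-\frac n2}\big)\|\psi\|_1\qquad\mbox{for all $t>0$ and }\psi\in L^1(\Om).
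 \end{equation}
\item[(F2)] Let $\theta\in(0,1)$ and $Q=\bom\times[t_0,t_1]$. Suppose that $a>0$, $b$ and $c$ are of class $C^{\theta,\frac\theta2}$ on $Q$, and that
 $z_0\in C^{2+\theta}(\bom)$ satisfies $\partial_\nu z_0=0$. Then $z_t=a\Del z+b\cdot\na z+cz$ has a solution
 $z\in C^{2+\theta,1+\frac\theta2}(Q)$ with $\partial_\nu z=0$ and $z(\cdot,t_0)=z_0$ (\cite[Theorem IV.5.3]{LSU}).
\item[(F3)] Elliptic regularity gives $\|\psi\|_{W^{2,2}(\Om)}\le C(\|\Del\psi\|_2+\|\psi\|_2)$ for $\psi\in W^{2,2}(\Om)$ with $\partial_\nu\psi=0$.
 The Gagliardo-Nirenberg inequality (\cite{nirenberg}) gives $\|\na\psi\|_4^2\le C\|\psi\|_\infty\|\psi\|_{W^{2,2}(\Om)}$ for
 $\psi\in W^{2,2}(\Om)\cap L^\infty(\Om)$.
\end{itemize}

For $\eps\in(0,1)$ and $t\ge0$, let $[t]_\eps:=\eps\lfloor t/\eps\rfloor$. We approximate \eqref{0} by
\begin{equation}\label{0eps}
 \left\{\begin{array}{l}
 u_{\eps t}=\Del(\aeps\ueps),\qquad\mbox{where } \aeps(\cdot,t):=e^{\eps\Del}\phi\big(\veps(\cdot,[t]_\eps)\big),\\[1mm]
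 v_{\eps t}=\Del\veps-\ueps\veps,\\[1mm]
 \partial_\nu\ueps=\partial_\nu\veps=0\quad\mbox{on }\pO,\\[1mm]
 \ueps(\cdot,0)=e^{\eps\Del}u_0,\qquad\veps(\cdot,0)=e^{\eps\Del}v_0.
 \end{array}\right.
\end{equation}
This problem can be solved one interval and one equation at a time.

\begin{lem}\label{Lapp}
 For each $\eps\in(0,1)$ there are $\ueps,\veps\in C^0(\bom\times[0,\infty))$ which, for every $l\in\N_0$, belong to
 $C^{2,1}(\bom\times[l\eps,(l+1)\eps])$ and solve \eqref{0eps} for $l\eps<t<(l+1)\eps$. For all $t\ge 0$ they satisfy
 \begin{equation}\label{basic}
 \ueps\ge0,\qquad\io\ueps=m,\qquad0\le\veps\le M\qquad\mbox{and}\qquad\alpha\le\aeps\le\beta.
 \end{equation}
\end{lem}
\proof
Fix $\theta\in(0,1)$. Suppose that at time $l\eps$ both functions lie in $C^{2+\theta}(\bom)$, have vanishing normal derivative and
have the first three properties in \eqref{basic}. For $l=0$ this holds by (F1).
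On $[l\eps,(l+1)\eps)$ the function $\aeps$ is then known and independent of $t$. By (F1) it is smooth, with $\alpha\le\aeps\le\beta$ and $\partial_\nu\aeps=0$.
We apply (F2) first to $u_{\eps t}=\aeps\Del\ueps+2\na\aeps\cdot\na\ueps+(\Del\aeps)\ueps$, and then to the equation for $\veps$.
Comparison gives $\ueps\ge0$ and $0\le\veps\le M$, and $\io\ueps$ is constant because $\partial_\nu(\aeps\ueps)=0$.
Our supposition therefore holds at time $(l+1)\eps$, and the claim follows by induction.
\qed

The integrals differentiated below are continuous and piecewise $C^1$ on $[0,\infty)$. Differential relations are meant for
$t\notin\eps\N_0$, and they may be integrated over any bounded time interval. For instance, testing the second equation by $\veps$ gives
\begin{equation}\label{energy}
 \frac{d}{dt}\|\veps\|_2^2=-2D_\eps,\qquad\mbox{where } D_\eps:=\io|\na\veps|^2+\io\ueps\veps^2.
\end{equation}

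\section{Smoothing at positive times. Proof of Theorem \ref{T1}}
Both theorems rest on the following duality inequality for
\[
 \yeps(t):=\big\|A^{-\frac12}\feps(\cdot,t)\big\|_2^2=\sum_{i=1}^\infty\frac1{\lambda_i}\Big(\io\feps(\cdot,t)e_i\Big)^2,
 \qquad\mbox{where }\feps:=\ueps-\ouz.
\]

\begin{lem}\label{Ldual}
 With $\Gamma:=\ouz^2|\Om|/\alpha$, we have
 \begin{equation}\label{dual}
 \yeps'+\alpha\|\feps\|_2^2\le\Gamma\|\aeps-\phi(0)\|_\infty^2\qquad\mbox{for all }\eps\in(0,1).
 \end{equation}
\end{lem}
\proof
By Green's formula and the identity $\io\feps=0$,
\[
 \yeps'=2\io\Del(\aeps\ueps)\,A^{-1}\feps=-2\io\aeps\ueps\feps=-2\io\aeps\feps^2-2\ouz\io\big(\aeps-\phi(0)\big)\feps.
\]
Now use $\aeps\ge\alpha$ and Young's inequality.
\qed

The values $\yeps(0)$ need not stay bounded as $\eps\searrow0$. A weight in time removes them from the estimate.

\begin{lem}\label{Lsm}
 There exists $C>0$ such that
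 \begin{equation}\label{sm}
 \yeps(t)+\int_t^{2t}\!\!\io\ueps^2\le C\big(t+t^{-\frac n2}\big)\qquad\mbox{for all $t>0$ and }\eps\in(0,1).
 \end{equation}
\end{lem}
\proof
Let $\delta>0$. Since $1\le\delta\lambda_i+e^{-\delta\lambda_i}$, we have
$\frac1{\lambda_i}\le\delta+\frac1{\lambda_1}e^{-\delta\lambda_i}$ for all $i$. Together with \eqref{heat} and $\|\feps\|_1\le2m$, this gives
\begin{equation}\label{split}
 \yeps\le\delta\|\feps\|_2^2+\frac1{\lambda_1}\io\feps\,e^{\delta\Del}\feps
 \le\delta\|\feps\|_2^2+\frac{4Km^2}{\lambda_1}\big(1+\delta^{-\frac n2}\big).
\end{equation}
Put $k:=\frac n2+1$. We multiply \eqref{dual} by $t^k$ and use \eqref{split} with $\delta:=\frac{\alpha t}{2k}$.
Then $t^{k-1}\delta^{-\frac n2}$ is constant and $t^{k-1}\le t^k+1$, so that with some $c_1>0$,
\[
 (t^k\yeps)'+\alpha t^k\|\feps\|_2^2\le kt^{k-1}\yeps+\Gamma\beta^2t^k\le\frac\alpha2t^k\|\feps\|_2^2+c_1(t^k+1).
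\]
As $t^k\yeps(t)$ vanishes at $t=0$, integration yields
\[
 T^k\yeps(T)+\frac\alpha2\int_0^Ts^k\|\feps(\cdot,s)\|_2^2\,ds\le c_1\big(T^{k+1}+T\big)\qquad\mbox{for all }T>0.
\]
Take $T=t$ and $T=2t$, and divide by $t^k$. Since $\|\ueps\|_2^2=\|\feps\|_2^2+\ouz^2|\Om|$, this proves \eqref{sm}.
\qed

Away from $t=0$, the function $\veps$ thus solves a heat equation whose source is bounded in $L^2$. This has the usual consequence.

\begin{lem}\label{Lreg}
 Whenever $0<\tau<T$, there exists $C(\tau,T)>0$ such that
 \[
 \int_\tau^T\|\ueps\|_2^2\,dt+\sup_{t\in[\tau,T]}\|\na\veps(\cdot,t)\|_2^2+\int_\tau^T\|\veps\|_{W^{2,2}(\Om)}^2\,dt\le C(\tau,T)
 \qquad\mbox{for all }\eps\in(0,1).
 \]
\end{lem}
\proof
Finitely many intervals $[t,2t]$ cover $[\frac\tau2,T]$, so \eqref{sm} bounds $\int_{\tau/2}^T\|\ueps\|_2^2\,dt$.
By \eqref{energy} we have $\int_0^\infty\|\na\veps\|_2^2\,dt\le\frac12M^2|\Om|$. Hence
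$\|\na\veps(\cdot,t_0)\|_2^2\le M^2|\Om|/\tau$ for some $t_0=t_0(\eps)\in[\frac\tau2,\tau]$.
Testing the second equation in \eqref{0eps} by $-\Del\veps$ and using Young's inequality, we find that
\[
 \frac d{dt}\|\na\veps\|_2^2+\|\Del\veps\|_2^2\le M^2\|\ueps\|_2^2.
\]
It remains to integrate from $t_0$ and to apply the elliptic estimate in (F3).
\qed

These bounds allow us to let $\eps\searrow0$.

\begin{lem}\label{Llim}
 There are a sequence $\eps_j\searrow0$ and a global very weak solution $(u,v)$ of \eqref{0} with the properties \eqref{reg} such that,
 as $\eps=\eps_j\searrow0$,
 \begin{equation}\label{conv}
 \ueps(\cdot,t)\stackrel{\star}{\wto}u(\cdot,t)\mbox{ in }(C^0(\bom))^\star\quad\mbox{and}\quad
 \veps(\cdot,t)\stackrel{\star}{\wto}v(\cdot,t)\mbox{ in }L^\infty(\Om)\qquad\mbox{for every }t\ge0.
 \end{equation}
\end{lem}
\proof
{\em Compactness.} By (F1), there is a sequence $(\psi_i)_{i\in\N}\subset C^2(\bom)$ with $\partial_\nu\psi_i=0$ which is dense in $C^0(\bom)$,
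and hence in $L^1(\Om)$. The set
\[
 X:=\big\{(\mu,z)\in(C^0(\bom))^\star\times L^\infty(\Om)\ \big|\ \mu\ge0,\ \mu(\mathbf{1}_\Om)=m,\ 0\le z\le M\big\}
\]
is weak-$\star$ compact, and its topology is induced by the metric
$\sum_i2^{-i}\min\{1,|(\mu-\tilde\mu)(\psi_i)|+|\io(z-\tilde z)\psi_i|\}$. By \eqref{0eps} and \eqref{basic},
\[
 \Big|\frac d{dt}\io\ueps\psi_i\Big|\le\beta m\|\Del\psi_i\|_\infty\qquad\mbox{and}\qquad
 \Big|\frac d{dt}\io\veps\psi_i\Big|\le M\|\Del\psi_i\|_1+Mm\|\psi_i\|_\infty.
\]
The curves $(\ueps,\veps):[0,\infty)\to X$ are therefore equicontinuous. By the Arzel\`a-Ascoli theorem, along some sequence
$\eps=\eps_j\searrow0$ they converge locally uniformly on $[0,\infty)$ to a continuous curve $(u,v)$ in $X$.
This gives \eqref{conv}, nonnegativity and the weak-$\star$ continuity in \eqref{reg}.
Since $\io\psi_i\,e^{\eps\Del}u_0=u_0(e^{\eps\Del}\psi_i)\to u_0(\psi_i)$, we have $u(\cdot,0)=u_0$, and likewise $v(\cdot,0)=v_0$.

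\smallskip
{\em Regularity.} By Lemma \ref{Lreg}, along a subsequence $\ueps$ converges weakly in $L^2_{loc}(\bom\times(0,\infty))$, and $\veps$ converges weakly in
$L^2_{loc}((0,\infty);W^{2,2}(\Om))$ and weakly-$\star$ in $L^\infty_{loc}((0,\infty);W^{1,2}(\Om))$.
Testing with $\zeta(t)\psi_i(x)$ for $\zeta\in C_0^\infty((0,\infty))$ and using \eqref{conv}, we see that these limits agree with
$u(\cdot,t)$ and $v(\cdot,t)$ for a.e.~$t>0$. In view of the definition of $X$, this proves all of \eqref{reg} except for
$v\in L^4_{loc}((0,\infty);W^{1,4}(\Om))$. That inclusion follows from the Gagliardo-Nirenberg inequality in (F3).

\smallskip
{\em The equations.} Fix $t>0$. Since $[t]_\eps\to t$ and the convergence in $X$ is locally uniform, both $\veps(\cdot,t)$ and
$\veps(\cdot,[t]_\eps)$ converge weakly-$\star$ to $v(\cdot,t)$. For $\eps<\frac t2$ both are bounded in $W^{1,2}(\Om)$ by Lemma \ref{Lreg},
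so by Rellich's theorem they converge strongly in $L^2(\Om)$. As $\phi$ is continuous and bounded on $[0,M]$, (F1) implies that
\[
 \big\|\aeps(\cdot,t)-\phi(v(\cdot,t))\big\|_2\le\big\|\phi(\veps(\cdot,[t]_\eps))-\phi(v(\cdot,t))\big\|_2
 +\big\|(e^{\eps\Del}-1)\phi(v(\cdot,t))\big\|_2\to0.
\]
By dominated convergence in $t$, we obtain $\veps\to v$ and $\aeps\to\phi(v)$ in $L^2_{loc}(\bom\times(0,\infty))$.
Since $\ueps\wto u$ in the same space, $\aeps\ueps\wto u\phi(v)$ and $\ueps\veps\wto uv$ in $L^1_{loc}(\bom\times(0,\infty))$.
Finally, $\ueps$ and $\veps$ are continuous across the times $l\eps$. For $\vp$ as in Definition \ref{dw}, \eqref{0eps} therefore gives
\[
 -\int_0^\infty\!\!\io\ueps\vp_t=\int_0^\infty\!\!\io\aeps\ueps\Del\vp,\qquad
 -\int_0^\infty\!\!\io\veps\vp_t=\int_0^\infty\!\!\io\big(\veps\Del\vp-\ueps\veps\vp\big),
\]
and \eqref{w} follows in the limit.
\qed

The existence result is now at hand.

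\medskip
\proofc of Theorem \ref{T1}. \quad Take the pair $(u,v)$ from Lemma \ref{Llim}. \qed

\section{Decay at large times. Proof of Theorem \ref{T2}}
In this section we assume that $u_0\ne0$, that is, $m>0$. We begin with the signal, for which we need to know about $\ueps$ only
\eqref{basic} and \eqref{sm}. The decomposition of $m\ov{\veps}$ that opens the proof is familiar from consumption systems
(cf.~\cite{TW12} and \cite[Lemma 2.8]{L}).

\begin{lem}\label{Lv}
 There exist $C>0$ and $\kappa>0$ such that
 \[
 \|\veps(\cdot,t)\|_\infty\le Ce^{-\kappa t}\qquad\mbox{for all $t\ge0$ and }\eps\in(0,1).
 \]
\end{lem}
\proof
Let $\geps:=1+\|\ueps\|_2^2$, and let $D_\eps$ be as in \eqref{energy}. The Poincar\'e inequality gives
$\|\veps-\ov{\veps}\|_2^2\le D_\eps/\lambda_1$. By the Cauchy-Schwarz inequality,
\[
 0\le m\ov{\veps}=\io\ueps\veps-\io\ueps(\veps-\ov{\veps})
 \le\Big(m^{\frac12}+\lambda_1^{-\frac12}\|\ueps\|_2\Big)D_\eps^{\frac12}.
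\]
As $m>0$, it follows that $\|\veps\|_2^2=|\Om|\ov{\veps}^2+\|\veps-\ov{\veps}\|_2^2\le c_1\geps D_\eps$ with some $c_1>0$.
Thus \eqref{energy} implies
\begin{equation}\label{ode}
 \frac d{dt}\|\veps\|_2^2\le-\frac2{c_1\geps}\|\veps\|_2^2.
\end{equation}
By \eqref{sm}, there is $c_2>0$ such that $\int_t^{2t}\geps\le c_2t$ for all $t\ge1$. Since
$t^2\le\int_t^{2t}\geps\cdot\int_t^{2t}\geps^{-1}$, we obtain $\int_t^{2t}\geps^{-1}\ge t/c_2$. Integrating \eqref{ode} over $(t,2t)$ now shows that
\[
 \|\veps(\cdot,2t)\|_2^2\le M^2|\Om|\,e^{-\frac{2t}{c_1c_2}}\qquad\mbox{for all }t\ge1.
\]
With $\kappa:=\frac1{2c_1c_2}$, this gives $\|\veps(\cdot,s)\|_1\le M|\Om|e^{-\kappa s}$ for $s\ge2$.
Because $v_{\eps t}\le\Del\veps$, the comparison principle and \eqref{heat} yield
\[
 0\le\veps(\cdot,s+1)\le e^{\Del}\veps(\cdot,s)\le2KM|\Om|e^{-\kappa s}\qquad\mbox{for all }s\ge2.
\]
On the time interval $[0,3]$, the bound $\veps\le M$ suffices.
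\qed

The right-hand side of \eqref{dual} therefore tends to zero, uniformly in $\eps$, and so does $\yeps$.

\begin{lem}\label{Lu}
 There exist $C>0$ and $\kappa>0$ such that
 \[
 \yeps^{\frac12}(t)\le Ce^{-\kappa t}+C\omega\big(Ce^{-\kappa t}\big)\qquad\mbox{for all $t\ge1$ and }\eps\in(0,1).
 \]
\end{lem}
\proof
Let $t\ge1$ and $s\in(\frac t2,t)$. Since $[s]_\eps>\frac t2-1$, Lemma \ref{Lv} gives $0\le\veps(\cdot,[s]_\eps)\le c_1e^{-c_2t}$ with some
$c_1>0$ and $c_2>0$. As $e^{\eps\Del}$ preserves constants and is a contraction on $C^0(\bom)$, it follows that
$\|\aeps(\cdot,s)-\phi(0)\|_\infty\le\omega(c_1e^{-c_2t})$. We insert this and $\|\feps\|_2^2\ge\lambda_1\yeps$ into \eqref{dual}, and integrate
over $(\frac t2,t)$ to obtain
\[
 \yeps(t)\le e^{-\frac{\alpha\lambda_1t}2}\,\yeps\big(\tfrac t2\big)+\frac\Gamma{\alpha\lambda_1}\,\omega^2\big(c_1e^{-c_2t}\big).
\]
By \eqref{sm}, $\yeps(\frac t2)\le c_3t$ with some $c_3>0$. The claim follows with $\kappa:=\min\{c_2,\frac{\alpha\lambda_1}8\}$.
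\qed

Both decay estimates are uniform in $\eps$, so they pass to the limit.

\medskip
\proofc of Theorem \ref{T2}. \quad
Let $(u,v)$ and $(\eps_j)_{j\in\N}$ be as in Lemma \ref{Llim}. Then \eqref{dv} follows from Lemma \ref{Lv}, \eqref{conv} and the weak-$\star$
lower semicontinuity of the norm. By \eqref{reg}, the times $t>0$ at which $u(\cdot,t)\notin L^2(\Om)$ form a null set $N$.
For $t\in(0,\infty)\setminus N$ we have $u(\cdot,t)-\ouz\in L^2_\perp(\Om)$, because $\io u(\cdot,t)=m$. Since each $e_i$ is continuous on $\bom$,
\eqref{conv} and Fatou's lemma give
\[
 \big\|A^{-\frac12}\big(u(\cdot,t)-\ouz\big)\big\|_2^2=\sum_{i=1}^\infty\frac1{\lambda_i}\Big(\io\big(u(\cdot,t)-\ouz\big)e_i\Big)^2
 \le\liminf_{j\to\infty}y_{\eps_j}(t).
\]
Hence \eqref{du} follows from Lemma \ref{Lu}, if we take the larger $C$ and the smaller $\kappa$ from the two lemmas.
Finally, $\omega(r)\to0$ as $r\searrow0$ because $\phi$ is continuous.
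\qed

\end{document}
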